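\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A short proof of exponential convergence\\ for mixed-type Kimura diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
This paper gives a short proof of a theorem of Bal, Chen and Wang: a two-dimensional mixed-type Kimura diffusion with one tangent edge, the others being transverse, converges exponentially in Wasserstein distance to the invariant measure of that edge. The Hahn--Banach theorem provides a Lyapunov function, and Duhamel's formula compares the diffusion with its restriction to the edge. No stratification of the domain, heat kernel bound or entropy inequality is needed, and one geometric hypothesis is removed. The one-dimensional classification and convergence theorems of the same authors follow along the way.\\
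\noindent\textbf{Key Words:} Kimura Diffusions; Invariant Measure; Lyapunov Functions; Wasserstein Distance.\\
\noindent\textbf{MSC}: 35K65, 60J60, 47D07.
\end{abstract}

\section{Introduction}

This paper revisits the long time asymptotics obtained by Bal, Chen and Wang \cite{BCW} for diffusions whose coefficients degenerate linearly or quadratically at the boundary. Our goal is a simpler proof of their two-dimensional convergence theorem \cite[Theorem 5.2]{BCW}, and of their one-dimensional results.

Let $P$ be a compact connected two-dimensional manifold with corners. A mixed-type Kimura operator \cite{Chen} is a second-order operator $L$ with smooth coefficients and $L1=0$, elliptic in the interior $\mathring P$, which near an edge point and near a corner reads, respectively,
\begin{align*}
L&=ax^m\partial_{xx}+bx\,\partial_{xy}+c\,\partial_{yy}+dx^{m-1}\partial_x+e\,\partial_y,\\
L&=ax^m\partial_{xx}+bxy\,\partial_{xy}+cy^n\partial_{yy}+dx^{m-1}\partial_x+ey^{n-1}\partial_y,
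\end{align*}
with $a,c>0$ and $m,n\in\{1,2\}$. We write $\Gamma(f,g)=\frac12(L(fg)-fLg-gLf)$ and $\Gamma(f)=\Gamma(f,f)\ge0$, so that
\[
LF(f)=F'(f)Lf+F''(f)\Gamma(f).
\]
Edges are closed sets. The normal coordinate along an edge $E$ is given by a defining function $r=r_E$, which is smooth on $P$, positive off $E$, and vanishes to first order on $E$. Thus
\begin{equation}\label{normal}
\Gamma(r)=a_E\,r^m,\qquad Lr=d_E\,r^{m-1},
\end{equation}
where $a_E,d_E$ are smooth on $P$ and $a_E>0$ on $E$.

\begin{definition}\label{def:types}
If $m=1$, then $E$ is a Kimura edge. It is tangent if $d_E=0$ on $E$ and transverse if $d_E>0$ on $E$.

If $m=2$, then $E$ is a quadratic edge. It is tangent, neutral or transverse according as $d_E-a_E$ is negative, zero or positive throughout $E$.
\end{definition}

On a quadratic edge, replacing $r$ by $e^\varphi r$ adds $L\varphi$ to $d_E-a_E$. The definition therefore refers to one choice of $r_E$ along the whole edge, which we fix.

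The semigroup $e^{tL}$ is constructed in \cite{Chen}. Write $p_t=p_t(p,\cdot)$ for its transition probability from a point $p$, and $\nu(f)=\int f\,d\nu$. We use only that $(p_t)$ is a weakly continuous family of probability measures solving the forward equation
\begin{equation}\label{forward}
p_t(f)=f(p)+\int_0^tp_s(Lf)\,ds,\qquad f\in C^2(P).
\end{equation}

In dimension one, $P=[0,1]$ and the operator is
\begin{equation}\label{A}
A=\tilde a\frac{d^2}{dx^2}+\tilde b\frac d{dx},\qquad
\tilde a=a(x)x^{m_0}(1-x)^{m_1},\quad \tilde b=b(x)x^{m_0-1}(1-x)^{m_1-1},
\end{equation}
with $a,b$ smooth, $a>0$, $m_i\in\{1,2\}$ and $\tilde b(0)\ge0\ge\tilde b(1)$. The endpoints are classified by Definition \ref{def:types}, with $r=x$ and $r=1-x$. Proposition \ref{prop:inv} and Theorems \ref{thm:tangent} and \ref{thm:transverse} below recover Proposition 3.2 and Theorems 4.1 and 4.2 of \cite{BCW}.

\medskip

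In dimension two we work under the following hypothesis.

\begin{assumption}\label{assu}
Exactly one edge $H$ is tangent, and the other edges are transverse. The edge $H$ is an arc, and $A=L|_H$ is transverse at its two endpoints.
\end{assumption}

Then $A$ has an invariant probability measure $\mu$ with a density on $H$. Let $P^*$ be $P$ with its transverse quadratic edges removed. Let $W(\nu,\nu')=\sup\{|\nu(f)-\nu'(f)|:\operatorname{Lip}f\le1\}$ be the Wasserstein distance, for a Riemannian metric that is smooth up to the boundary. The main result, Theorem \ref{thm:main}, provides $\kappa>0$ such that
\[
W(p_t(p,\cdot),\mu)\le M(p)\,e^{-\kappa t},\qquad p\in P^*,\ t\ge0 .
\]
In \cite[Assumption 5.2]{BCW}, $P$ must also carry a function with no critical point and no local minimum off $H$, constant or strictly monotone along each edge. We keep only two consequences of that hypothesis, both already part of the setting above: $P$ is connected, and no edge meets itself.

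Two features of the statement in \cite{BCW} need correction. First, it does not explicitly exclude neutral edges, but it fails whenever one is present (Proposition \ref{prop:neutral}). Second, its exponent is given by a formula. If both endpoints of $H$ are of Kimura type, as in the application to topological insulators \cite{Bal}, our exponent is at least as large (Remark \ref{rem:rate}). With quadratic endpoints the formula is not valid in general (Proposition \ref{prop:rate}), and we obtain a different positive exponent.

\medskip

For purely linear degeneracy, the long time behavior was determined by Epstein and Mazzeo \cite{EM}. For mixed degeneracy, the argument of \cite{BCW} is the only proof of the exponential bound known to us. It finds the invariant measures by a Fredholm index computation and builds a Lyapunov function layer by layer. It then bounds a marginal of $p_t$ in total variation, using an entropy inequality and a Gaussian heat kernel estimate. We bypass these intermediate results and do not reprove them. Among later works, Bakhtin, Raqu\'epas and Young \cite{BRY} classify the limits of empirical measures for diffusions in polygons with invariant edges. Bena\"im, Hahn and Tough \cite{BHT} give a general framework for passing from almost sure attraction by an invariant set to convergence in law.

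Our ingredients have the following origins. Testing $L\log r$ against stationary measures, including the identity \eqref{zero} below, is the method of average Lyapunov functions \cite{Hof,Ben,HN,FS}. Correctors of the form $\log r+g$ are used for degenerate boundaries in \cite{FK}. The convex duality between correctors and stationary measures is familiar in ergodic optimization \cite{Gomes,TGD}, and the barrier in Lemma \ref{lem:stat} is a version of Hopf's. Comparing two generators, with derivative bounds read off from a one-dimensional equation, is customary in Stein's method \cite{Barbour,Brav}. What makes their combination short here is that $L-A$ is controlled by $A$ itself, with a coefficient that a single Lyapunov function dominates.

\medskip

The sections are arranged as follows. Section \ref{sec:inv} finds the invariant measures on the interval. Section \ref{sec:lyap} constructs the Lyapunov function in both dimensions at once. Convergence is proved in section \ref{sec:1d} for dimension one and in section \ref{sec:2d} for dimension two. The appendix justifies the two corrections and is not used in the proofs. Positive constants $c,C$ may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

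\section{Semigroup and invariant measures in dimension one}\label{sec:inv}

We quote one classical well-posedness result \cite[Chapter 8, Theorem 2.1]{EK}. Suppose that $\tilde a\in C^2([0,1])$ is nonnegative and vanishes at $0$ and $1$, and that $\tilde b$ is Lipschitz with $\tilde b(0)\ge0\ge\tilde b(1)$. Then the closure of $\tilde a\,\partial_x^2+\tilde b\,\partial_x$, defined on $C^\infty([0,1])$, generates a Feller semigroup $Q_t$ on $C^0([0,1])$. This applies to \eqref{A}. We denote the closure by $A$ and its domain by $\Dom(A)$.

Since $\tilde b/\tilde a=b/(a\,x(1-x))$, the speed density satisfies
\[
\varrho(x):=\frac1{\tilde a(x)}\exp\int_{1/2}^x\frac{\tilde b}{\tilde a}\ \asymp\ x^{\beta_0-1}(1-x)^{\beta_1-1},\qquad
\beta_i=(-1)^i\frac{b(i)}{a(i)}+1-m_i .
\]
The endpoint $i$ is transverse exactly when $\beta_i>0$. So $\varrho$ is integrable exactly when both endpoints are transverse, and we then normalize it to make $\mu=\varrho\,dx$ a probability measure. In that case $\tilde a\varrho$ vanishes at both endpoints, and integrating $\varrho Au=(\tilde a\varrho u')'$ gives, for smooth $u$,
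\begin{equation}\label{flux}
\tilde a(x)\varrho(x)u'(x)=\int_0^xAu\,d\mu=-\int_x^1Au\,d\mu .
\end{equation}

\begin{proposition}\label{prop:inv}
The space of finite signed measures invariant under $Q_t$ has the following basis: the Dirac masses at the quadratic and the tangent Kimura endpoints, together with $\mu$ if both endpoints are transverse.
\end{proposition}

\begin{proof}
Invariance of $\nu$ means that $\nu(Au)=0$ for all smooth $u$. Since $u'$ may be any element of $C_c^\infty(0,1)$, it implies $(\tilde a\nu)'=\tilde b\nu$ as distributions on $(0,1)$. Hence $\nu$ is a multiple of $\varrho\,dx$ there. The multiple is zero unless both endpoints are transverse, in which case $\mu$ is invariant by \eqref{flux}. What remains of $\nu$ is $c_0\delta_0+c_1\delta_1$, which is invariant if and only if $c_0\tilde b(0)=c_1\tilde b(1)=0$. Finally, $\tilde b(i)\ne0$ exactly at a transverse Kimura endpoint.
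\end{proof}

\section{Construction of a Lyapunov function}\label{sec:lyap}

In this section $P$ has dimension one or two, at least one edge is tangent, and every edge is tangent or transverse. Let $\mathcal E$ be the set of edges that are not transverse Kimura. For $E\in\mathcal E$, put $\sigma_E=1$ if $E$ is tangent and $\sigma_E=-1$ otherwise.

For any edge $E$ and $0<\eta\le1$, \eqref{normal} gives
\begin{equation}\label{log}
L\log(r+\eta)=\frac{d_E\,r^{m-1}}{r+\eta}-\Gamma(\log(r+\eta)),\qquad
\Gamma(\log(r+\eta))=\frac{a_E\,r^m}{(r+\eta)^2}.
\end{equation}
Let $E\in\mathcal E$. Then $|d_Er^{m-1}|\le Cr$, so both fractions vanish on $E$ and the first is bounded uniformly in $\eta$. The second increases as $\eta\downarrow0$, and is uniformly bounded if $m=2$. The function $\ell_E=L\log r=(d_E-a_E)r^{m-2}$ extends continuously to $P$, with the value $-\infty$ on $E$ if $m=1$. By Definition \ref{def:types}, $\sigma_E\ell_E<0$ on $E$. Set
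\[
h=\sum_{E\in\mathcal E}\sigma_E\,\ell_E:\ P\to[-\infty,\infty).
\]

\begin{lemma}\label{lem:stat}
If $\nu$ is a probability measure on $P$ with $\nu(Lf)=0$ for all $f\in C^2(P)$, then $\nu(h)<0$.
\end{lemma}

\begin{proof}
Integrate \eqref{log} against $\nu$ and let $\eta\downarrow0$. Dominated and monotone convergence give
\begin{equation}\label{zero}
\int_{P\setminus E}\ell_E\,d\nu=0,\qquad E\in\mathcal E .
\end{equation}
Hence $\nu(h)=\sum_{E\in\mathcal E}\int_E\sigma_E\ell_E\,d\nu$, and it suffices to show that $\nu$ charges an edge in $\mathcal E$. For a transverse Kimura edge $E$, we have $\eta L\log(r+\eta)\to d_E\mathbf 1_E$ boundedly, so $\nu(E)=0$. It remains to show that $\Sigma=\mathring P\cap\operatorname{supp}\nu$ is empty.

Fix a tangent edge $E$ and $\delta>0$ with $\ell_E<0$ on $\{r\le\delta\}$. Let $F$ be smooth and concave, with $F(s)=s$ near $-\infty$, $F'>0$ on $(-\infty,\log\delta)$, and $F'=0$ afterwards. The function $F(\log r)-\log r$ vanishes near $E$ and so is smooth on $P$. Thus \eqref{zero} also holds with $\ell_E$ replaced by
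\[
LF(\log r)=F'(\log r)\,\ell_E+F''(\log r)\,\Gamma(\log r).
\]
This function is negative on $\{0<r<\delta\}$ and zero on $\{r\ge\delta\}$. Therefore $\nu(0<r<\delta)=0$, and $\Sigma\ne\mathring P$.

If $\Sigma$ is nonempty, it has a boundary point in the connected set $\mathring P$. In a chart around that point, choose $z\notin\Sigma$ close to it. Let $\tau=\dist(z,\Sigma)$ and $v(q)=\tau_1^2-|q-z|^2$, with $\tau_1$ slightly larger than $\tau$. By ellipticity,
\[
L(v_+^3)=3v_+\big(2\Gamma(v)+vLv\big)
\]
is positive for $\tau\le|q-z|<\tau_1$. It vanishes for $|q-z|\ge\tau_1$. As $\nu$ charges the open ball of radius $\tau_1$ but not that of radius $\tau$, we get $\nu(L(v_+^3))>0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:lyap}
There are $\epsilon\in(0,1]$ and $\lambda,C>0$ such that $V=\prod_{E\in\mathcal E}r_E^{\,\epsilon\sigma_E}$ satisfies
\[
p_t(P^*)=1,\qquad p_t(V)\le Ce^{-\lambda t}V(p),\qquad p\in P^*,\ t\ge0 .
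\]
\end{theorem}

\begin{proof}
\emph{The corrector.} We claim that the open convex set $\mathcal U=\{\phi\in C^0(P):\phi>h\}$ meets the subspace $LC^2(P)$. Otherwise the Hahn--Banach theorem gives a signed measure $\nu$ that vanishes on $LC^2(P)$ and is positive on $\mathcal U$. Since $\mathcal U$ is stable under adding nonnegative functions, $\nu\ge0$, and we normalize it. Testing with $\max(h,-k)+1/k\in\mathcal U$ and letting $k\to\infty$ gives $\nu(h)\ge0$, contrary to Lemma \ref{lem:stat}. By the claim and compactness, there are $g\in C^2(P)$ and $c>0$ with $h+Lg\le-2c$.

\emph{Exponentiation.} Put
\[
\Phi_\eta=g+\sum_{E\in\mathcal E}\sigma_E\log(r_E+\eta),\qquad G_\eta=\sum_{\sigma_E=1}\Gamma(\log(r_E+\eta)).
\]
By \eqref{log}, $L\Phi_\eta\le C-G_\eta$ and $\Gamma(\Phi_\eta)\le C(1+G_\eta)$. So $L\Phi_\eta+\epsilon_0\Gamma(\Phi_\eta)\le C$ for some $\epsilon_0\in(0,1]$, uniformly in $\eta$. Off the edges in $\mathcal E$ this also holds for $\eta=0$, and there $L\Phi_0=h+Lg\le-2c$. A convex combination of the two bounds gives $L\Phi_0+\epsilon\Gamma(\Phi_0)\le-c$ for a small $\epsilon\in(0,\epsilon_0]$. With $V_\eta=e^{\epsilon\Phi_\eta}$ and $\lambda=c\epsilon$, we obtain
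\begin{equation}\label{LV}
LV_\eta\le CV_\eta\ \text{ on }P,\qquad LV_0\le-\lambda V_0\ \text{ off the edges in }\mathcal E .
\end{equation}

\emph{The limit $\eta\downarrow0$.} By \eqref{log} with $m=2$, the function $U_\eta=\prod_{\sigma_E=-1}(r_E+\eta)^{-\epsilon}$ satisfies $LU_\eta\le CU_\eta$. Equation \eqref{forward}, Gronwall's lemma and monotone convergence give $p_t(U_0)\le e^{Ct}U_0(p)<\infty$. In particular $p_t(P^*)=1$. Again by \eqref{forward},
\[
e^{\lambda t}p_t(V_\eta)=V_\eta(p)+\int_0^te^{\lambda s}p_s\big((L+\lambda)V_\eta\big)\,ds .
\]
By \eqref{LV}, $(L+\lambda)V_\eta$ is bounded above by the integrable function $CU_0$, and its upper limit is nonpositive on $P^*$; on tangent edges this is because $V_\eta\to0$. Fatou's lemma, applied to each side, yields $e^{\lambda t}p_t(V_0)\le V_0(p)$. Finally, $V_0=e^{\epsilon g}V\asymp V$.
\end{proof}

\section{Exponential convergence in dimension one}\label{sec:1d}

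\subsection{Case with a tangent endpoint}

\begin{theorem}\label{thm:tangent}
If $0$ is tangent and $1$ is transverse, there are $\epsilon,\lambda,C>0$ such that
\[
W(Q_t^*\delta_x,\delta_0)\le Ce^{-\lambda t}x^\epsilon(1-x)^{-\epsilon(m_1-1)},\qquad x\in P^*.
\]
If both endpoints are tangent, there are $\lambda,C>0$ and a function $S$ with $AS=0$, $S(0)=0$, $S(1)=1$ such that, for every probability measure $\nu$,
\[
W\big(Q_t^*\nu,\ \nu(1-S)\,\delta_0+\nu(S)\,\delta_1\big)\le Ce^{-\lambda t}.
\]
\end{theorem}

\begin{proof}
Let $\iota(x)=x$. In the first case the distance equals $Q_t\iota(x)$ and $\iota\le V$, so Theorem \ref{thm:lyap} applies.

In the second case $x(1-x)\le V\le1$, so $Q_t[x(1-x)]\le Ce^{-\lambda t}$. Since $|A\iota|\le Cx(1-x)$, the functions $Q_t\iota=\iota+\int_0^tQ_sA\iota\,ds$ converge uniformly to a limit $S$, with error $O(e^{-\lambda t})$. Then $Q_tS=S$, so $AS=0$, and $S(i)=i$ because $\delta_i$ is invariant. If $\operatorname{Lip}f\le1$, then $|f-f(0)(1-\iota)-f(1)\iota|\le2x(1-x)$. Apply $Q_t$ and integrate against $\nu$.
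\end{proof}

\subsection{Case of two transverse endpoints}

Write $\|\cdot\|_2$ for the norm of $L^2(\mu)$, and define the spectral gap
\[
\gamma=\inf\Big\{\int\tilde a\,(u')^2d\mu:\ u\in C^\infty([0,1]),\ \mu(u)=0,\ \|u\|_2=1\Big\}.
\]

\begin{theorem}\label{thm:transverse}
The Poincar\'e inequality holds, that is, $\gamma>0$. The semigroup $Q_t$ extends to a self-adjoint semigroup on $L^2(\mu)$, and
\[
\|Q_tf-\mu(f)\|_2\le e^{-\gamma t}\|f-\mu(f)\|_2,\qquad f\in L^2(\mu).
\]
If $f\mu$ is a probability measure, then $\|Q_t^*(f\mu)-\mu\|_{TV}\le e^{-\gamma t}\|f-1\|_2$.
\end{theorem}

\begin{proof}
Let $v=u-u(1/2)$. Integration by parts gives $\beta_0\int_0^{1/2}v^2x^{\beta_0-1}dx=-2\int_0^{1/2}vv'x^{\beta_0}dx$. Cauchy--Schwarz then yields Hardy's inequality
\[
\int_0^{1/2}v^2x^{\beta_0-1}dx\le\frac4{\beta_0^2}\int_0^{1/2}x^2(u')^2x^{\beta_0-1}dx .
\]
Since $x^2\le C\tilde a$ on $[0,1/2]$, adding the same bound on $[1/2,1]$ gives $\|u-\mu(u)\|_2^2\le\|v\|_2^2\le C\int\tilde a(u')^2d\mu$.

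For smooth $u_1,u_2$ we have $\int u_1Au_2\,d\mu=-\int\tilde au_1'u_2'\,d\mu$. Also $(1-A)C^\infty$ is dense in $C^0$, hence in $L^2(\mu)$. So the $L^2(\mu)$-closure of $A$ is self-adjoint and generates an extension of $Q_t$. Its spectrum on functions of mean zero lies in $(-\infty,-\gamma]$, which gives the $L^2$ bound. The last claim follows from $Q_t^*(f\mu)=(Q_tf)\mu$.
\end{proof}

In dimension two we need a pointwise form of this decay. Put
\[
Du=x^{m_0-1}(1-x)^{m_1-1}u',\qquad w=x^{-(m_0-1)\beta_0/2}(1-x)^{-(m_1-1)\beta_1/2}\ge1 .
\]
The weight $w$ is singular only at quadratic endpoints.

\begin{lemma}\label{lem:point}
Let $u\in C^\infty([0,1])$.
\begin{enumerate}
\item[(a)] If $0\le\theta\le1$ and $|Au|\le w^\theta$, then $|Du|\le Cw^\theta$.
\item[(b)] If $\mu(u)=0$ and $t\ge1$, then $|Q_tu|+|AQ_tu|\le Ce^{-\gamma t}\|u\|_2\,w$.
\end{enumerate}
\end{lemma}

\begin{proof}
By closure, every $v$ in the $L^2(\mu)$-domain of $A$ is $C^1$ on $(0,1)$ and satisfies \eqref{flux}. On $(0,1/2]$ we have $\mu([0,x])\asymp x^{\beta_0}$ and $\tilde a\varrho\asymp x^{m_0-1+\beta_0}$. Hence
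\[
|Dv(x)|\le\frac C{\mu([0,x])}\int_0^x|Av|\,d\mu,\qquad 0<x\le\tfrac12,
\]
and symmetrically on $[1/2,1)$. Let $w_\alpha=x^{-\alpha_0}(1-x)^{-\alpha_1}$ with $0\le\alpha_i\le\beta_i/2$. Cauchy--Schwarz and direct integration give, respectively,
\begin{equation}\label{D}
|Dv|\le C\|Av\|_2\,w_{\beta/2},\qquad |Dv|\le C\|Av/w_\alpha\|_\infty\,w_\alpha .
\end{equation}
The second bound contains (a).

For (b), suppose that $\mu(v)=0$ and $|Dv|\le w_\alpha$, with $\alpha_i=\beta_i/2$ at quadratic endpoints. Integrating $v'$ gives $|v-v(1/2)|\le Cw_{\alpha'}$, where $\alpha_i'=\alpha_i$ at a quadratic endpoint and $\alpha_i'=(\alpha_i-\frac12)_+$ at a Kimura endpoint. Averaging against $\mu$ bounds $v(1/2)$, so $|v|\le Cw_{\alpha'}$.

Now fix an integer $N\ge\max(\beta_0,\beta_1)$, and let $v$ have mean zero and lie in the $L^2(\mu)$-domain of $A^N$. Apply \eqref{D} and the preceding paragraph to $A^{N-1}v,\dots,Av,v$ in turn, using the first bound of \eqref{D} at the first step and the second afterwards. All these functions have mean zero. After $N$ steps the Kimura exponents are zero, so $|v|\le C\|A^Nv\|_2\,w$. Take $v=Q_tu$ and $v=AQ_tu$. The spectral theorem gives $\|A^kQ_tu\|_2\le C_ke^{-\gamma t}\|u\|_2$ for $t\ge1$, and (b) follows.
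\end{proof}

\section{Exponential convergence in dimension two}\label{sec:2d}

Assumption \ref{assu} is now in force. The symbols $Q_t,\mu,\gamma,w$ refer to $A=L|_H$.

\subsection{Comparison with the edge operator}

Identify a collar of $H$ with $[0,1]_x\times[0,1]_y$, so that $H=\{y=0\}$ and the sides $x=0,1$ lie in the adjacent edges. Near these sides, $x$ and $1-x$ are smooth positive multiples of the defining functions. So \eqref{normal} gives
\[
\Gamma(x)=a(x,y)x^{m_0}(1-x)^{m_1},\qquad Lx=b(x,y)x^{m_0-1}(1-x)^{m_1-1}
\]
for smooth functions $a,b$, and $A$ is the operator \eqref{A} with coefficients $a_0=a(\cdot,0)$ and $b_0=b(\cdot,0)$. Fix $\chi\in C_c^\infty([0,1))$ equal to $1$ near $0$. For functions $u$ on $H$, define
\[
Ju=\chi(y)u(x),\qquad Ru=LJu-JAu,\qquad [u]_\theta=\sup_{(0,1)}\frac{|u|+|Au|}{w^\theta}\quad(0\le\theta\le1),
\]
with $Ju=0$ outside the collar. Define $\omega_\theta$ on $P^*$ to be $y\,w(x)^\theta$ in the collar and $1$ elsewhere.

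\begin{lemma}\label{lem:duhamel}
The operator $R$ extends continuously from smooth functions to a map $\Dom(A)\to C^0(P)$. For $u\in\Dom(A)$ we have $|Ru|\le C[u]_\theta\,\omega_\theta$ on $P^*$, and
\begin{equation}\label{duhamel}
p_t(Ju)=JQ_tu(p)+\int_0^tp_{t-s}(RQ_su)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
For smooth $u$, eliminate $u''$ by means of $x^{m_0}(1-x)^{m_1}u''=(Au-b_0Du)/a_0$. This gives
\[
Ru=\chi\,\frac{a-a_0}{a_0}\,(Au-b_0Du)+\chi\,(b-b_0)\,Du+2\Gamma(x,\chi)\,u'+u\,L\chi .
\]
The functions $a-a_0$, $b-b_0$, $L\chi$ and $\Gamma(\chi)^{1/2}$ are $O(y)$. By Cauchy--Schwarz and $m_i/2\ge m_i-1$, we have $|\Gamma(x,\chi)u'|\le Cy|Du|$. Thus $|Ru|\le Cy(|u|+|Du|+|Au|)$ in the collar, and Lemma \ref{lem:point}(a) gives the stated bound. Since $[\,\cdot\,]_0$ is equivalent to the graph norm and dominates $[\,\cdot\,]_\theta$, both $R$ and the bound extend to $\Dom(A)$.

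By \eqref{forward} and the same density argument, $p_t(Ju)=Ju(p)+\int_0^tp_s(JAu+Ru)\,ds$ for all $u\in\Dom(A)$. The path $s\mapsto Q_su$ is continuous in $\Dom(A)$ and has derivative $AQ_su$ in $C^0$. Therefore $\frac d{ds}\,p_{t-s}(JQ_su)=-p_{t-s}(RQ_su)$, which integrates to \eqref{duhamel}.
\end{proof}

\subsection{Convergence in Wasserstein distance}

\begin{theorem}\label{thm:main}
Under Assumption \ref{assu}, there is $\kappa>0$ such that for every $p\in P^*$ and some $M=M(p)$,
\[
W(p_t(p,\cdot),\mu)\le Me^{-\kappa t},\qquad t\ge0 .
\]
If both endpoints of $H$ are of Kimura type, the bound holds with $\kappa=\min(\gamma,\lambda/2)$ for any $\lambda>0$ such that $p_t(\dist(\cdot,H))=O(e^{-\lambda t})$.
\end{theorem}

\begin{proof}
Constants in this proof may depend on $p$. Take $\epsilon,\lambda,V$ from Theorem \ref{thm:lyap}, and choose $\theta\in(0,1]$ with $\theta\beta_i/2\le\epsilon$ at each quadratic endpoint of $H$. Then $\omega_\theta\le CV$, so
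\begin{equation}\label{decay}
p_t(\omega_\theta)\le Ce^{-\lambda t}.
\end{equation}
If both endpoints are of Kimura type, then $w=1$ and $\omega_1\asymp\dist(\cdot,H)$. In that case \eqref{decay} holds with $\theta=1$ and any $\lambda$ as in the statement. It thus suffices to deduce the bound from \eqref{decay}, with
\[
\kappa=\min\Big(\frac{\theta\gamma}{2-\theta},\ \frac\lambda2\Big).
\]
Since $P$ is bounded, we may assume $t\ge1$.

Let $\operatorname{Lip}f\le1$ and $\mu(f)=0$, and set $\eta=e^{-\kappa t}$. Mollify $f|_H$ at scale $\eta$ and subtract the mean. This produces $u\in C^\infty([0,1])$ with
\[
\mu(u)=0,\qquad |u|\le C,\qquad |Au|\le C/\eta,\qquad |f-Ju|\le C(\eta+\omega_\theta).
\]
As $Q_s$ is a contraction commuting with $A$, we have $|Q_su|+|AQ_su|\le C/\eta$ for all $s$. For $s\ge1$, take the geometric mean of this bound and Lemma \ref{lem:point}(b), with weights $1-\theta$ and $\theta$. We obtain
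\[
[Q_su]_\theta\le C\eta^{-1}\quad(s\le1),\qquad [Q_su]_\theta\le C\eta^{\theta-1}e^{-\theta\gamma s}\quad(s\ge1).
\]
Since $p\in P^*$, we also have $|JQ_tu(p)|\le C[Q_tu]_\theta$. Lemma \ref{lem:duhamel} and \eqref{decay} now give
\[
|p_t(f)|\le C\eta+C\eta^{-1}e^{-\lambda t}+C\eta^{\theta-1}\Big(e^{-\theta\gamma t}+\int_1^te^{-\lambda(t-s)}e^{-\theta\gamma s}\,ds\Big).
\]
Because $\theta\gamma\ge(2-\theta)\kappa$ and $\lambda\ge2\kappa>(2-\theta)\kappa$, the bracket is at most $C\eta^{2-\theta}$, and $e^{-\lambda t}\le\eta^2$. Hence $|p_t(f)|\le C\eta=Ce^{-\kappa t}$, uniformly in $f$.
\end{proof}

\begin{remark}\label{rem:rate}
The exponent in \cite[Theorem 5.2]{BCW} is $\frac12\min(1/C_\psi,-\lambda_0)$, up to an arbitrarily small loss. There $-\lambda_0$ is the decay rate of a Lyapunov function that dominates $\dist(\cdot,H)$. The constant $C_\psi$ comes from an inequality
\[
\int\psi(f)\,d\mu\le C_\psi\int\psi''(f)\,\tilde a\,(f')^2\,d\mu
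\]
for probability densities $f$, where $\psi(1)=0<\psi''(1)$. Taking $f=1+su$ with $\mu(u)=0$ and letting $s\to0$ gives $\gamma\ge1/(2C_\psi)$. So with two Kimura endpoints, Theorem \ref{thm:main} with $\lambda=-\lambda_0$ gives at least that exponent.
\end{remark}

\appendix
\section{Appendix}

\begin{proposition}\label{prop:neutral}
In dimension one or two, suppose that a neutral edge $E$ is disjoint from the support of a probability measure $\nu$. Then there is no $\kappa>0$ such that $W(p_t(p,\cdot),\nu)=O(e^{-\kappa t})$ for all $p\in\mathring P$.
\end{proposition}

When $L|_H$ is transverse at both endpoints, an edge that meets $H$ cannot be neutral. So the proposition covers every neutral edge in the setting of \cite{BCW}.

\begin{proof}
Let $s=r_E^{\,\epsilon}$ with $\epsilon$ small. Then $Ls=\epsilon s(d_E-a_E+\epsilon a_E)$ and $\Gamma(s)=\epsilon^2a_Es^2$. On $\{\frac14\le s\le\frac12\}$ we have $|d_E-a_E|\le Cr_E\le C\epsilon$, so $|Ls|\le C\epsilon^2$ and $\Gamma(s)\asymp\epsilon^2$ there.

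Let $F(s)=[(s-\frac14)(\frac12-s)]_+^3$. Near the ends of its support, $F''$ is positive and $F'/F''\to0$. On the rest of its support, $F$ is bounded below. Hence $\phi=F(s)\in C^2(P)$ satisfies $L\phi\ge-C\epsilon^2\phi$ with $C$ independent of $\epsilon$, and \eqref{forward} gives $p_t(\phi)\ge e^{-C\epsilon^2t}\phi(p)$. For small $\epsilon$ we have $\nu(\phi)=0$. Choosing $p\in\mathring P$ with $\phi(p)>0$ forces $\kappa\le C\epsilon^2$, and $\epsilon$ is arbitrary.
\end{proof}

\begin{proposition}\label{prop:rate}
On $P=[0,1]^2$, for $N\ge1$, let
\[
L_N=(1+Ny)x^2(1-x)^2\partial_{xx}+(2+Ny)x(1-x)(1-2x)\partial_x+y(1-y)\partial_{yy}-y\partial_y .
\]
Assumption \ref{assu} holds with $H=\{y=0\}$. The edge operator and the Lyapunov relation $L_Ny=-y$ do not depend on $N$. Nevertheless, for large $N$, any exponent $\kappa$ valid at $p=(\frac12,\frac12)$ satisfies $\kappa\le C/\sqrt N$.
\end{proposition}

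\begin{proof}
The sides $x=0,1$ are transverse quadratic, $y=1$ is transverse Kimura, and $y=0$ is tangent Kimura. The edge operator is $\partial_x(x^2(1-x)^2\partial_x)$, so $\mu=dx$.

Let $(X,Y)$ be the diffusion started at $p$ and put $Z=\log\frac X{1-X}$. The law of $Y$ does not depend on $N$, and
\[
Z_t=\int_0^t(1-2X_s)\,ds+G_t,\qquad G_t=\int_0^t\sqrt{2(1+NY_s)}\,dB_s,
\]
where $B$ is a Brownian motion independent of $Y$. Being nondegenerate on $[\frac14,\frac34]$, the process $Y$ stays there until time $t/\sqrt N$ with probability at least $ce^{-Ct/\sqrt N}$. Given such a path, $G_t$ is a centered Gaussian with variance at least $t\sqrt N/2$. It therefore exceeds $2t$ with probability at least $ce^{-8t/\sqrt N}$.

So, with probability at least $\pi_t:=ce^{-Ct/\sqrt N}$, we have $Z_t\ge t$ and hence $1-X_t\le e^{-t}$. Testing with $(x-1+\pi_t)_+$ gives
\[
W(p_t,\mu)\ge\pi_t(\pi_t-e^{-t})-\tfrac12\pi_t^2\ge\tfrac14\pi_t^2
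\]
for large $N$ and $t$.
\end{proof}

\end{document}
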